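\documentclass[11pt]{scrartcl}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\chiStable}{\chi_{\mathrm{stable}}}

\title{Stable Graph Coloring by Vertex Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\begin{center}
\textbf{\textsf{Abstract}} \smallskip
\end{center}
When the vertices of a graph rank the colors, a proper coloring is \emph{stable} if envy between neighbors forms no directed cycle. Koana, Oh, and Yoneda proved that an instance with $n$ vertices and treewidth $t$ has a stable coloring with $O(t\log(1+n/t))$ colors, and that a minimum stable coloring can be found in time $2^{O(t^2)}n^{O(1)}$. We give a simpler proof. The color bound comes from one induction in which the vertices of a separator choose their colors first. The algorithm repeats one rule, which removes a vertex, and the rule is correct because the vertex can be inserted back into a sequence. No reachability relations or nice tree decompositions are needed, and the running time improves to $2^{O(t\log t)}n^{O(1)}$.
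\end{abstract}

\section{Introduction}

A proper coloring allocates resources so that conflicting agents never share one. If the agents care which resource they get, they may trade afterwards and spoil the allocation. \citet{koy} call a proper coloring \emph{stable} if there is no cycle of neighbors in which each would rather have the color of the next.

For example, suppose that four radio stations lie along a road and that consecutive stations need different channels. The outer two prefer channel $1$ to channel $2$, and the inner two prefer the opposite. There are two proper assignments of these channels, and in each of them the two stations at one end of the road want to swap. Stability thus costs an extra channel.

Properness can be checked edge by edge, but a cycle of envy may pass through the whole graph. This paper asks how little an algorithm must remember in order to exclude such cycles.

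\paragraph{Our Contributions}
We reprove the main result of \citet{koy}, that a minimum stable coloring can be found in fixed-parameter time with respect to treewidth (their Theorem~4.3), along with the color bound on which it rests (their Theorem~3.10). Both proofs treat a stable coloring as a sequence of colored vertices in which each vertex prefers its own color to those of its later neighbors.

In Section~\ref{sec:bounds}, we build such a sequence directly and obtain the color bound with its original constants. The separator recursion is the one used by \citeauthor{koy}. Allowing an arbitrary palette in the induction lets us omit their intermediate orientation and the theorem that converts it into a coloring.

The larger simplification is in Section~\ref{sec:algorithms}. The original algorithm records which vertices of a bag reach one another by paths of envy, and it maintains this relation through four kinds of transitions. Ours has a single step and never considers a path of envy. It is also faster. Table~\ref{tab:comparison} compares the two arguments. The only outside result that our proof uses is the treewidth approximation of \citet{korhonen}, which the original proof uses as well.

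\begin{table}[t]
\centering
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
 & \citet{koy} & This paper \\
\midrule
Color bound & construct an orientation, then apply the reachability theorem & one induction \\ \addlinespace
Decomposition & nice, with introduce-edge nodes & arbitrary \\ \addlinespace
Operations & introduce vertex, introduce edge, forget, join & eliminate a vertex \\ \addlinespace
Correctness & transitive closures; splitting paths at joins & one insertion into a sequence \\ \addlinespace
Running time & $2^{O(t^2)}n^{O(1)}$ & $2^{O(t\log t)}n^{O(1)}$ \\
\bottomrule
\end{tabularx}
\caption{The two proofs, for graphs with $n$ vertices and treewidth $t$.}
\label{tab:comparison}
\end{table}

\paragraph{Related Work}
The closest work is that of \citet{koy}. They note that stability can be expressed by a vertex ordering, although their dynamic program does not use one. Our other ingredients are also known, and our contribution is to combine them into a short proof.

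Letting agents choose in turn is the \emph{serial dictatorship} of house allocation \citep[see][]{as}. Removing balanced separators recursively is the standard way to bound treedepth by treewidth \citep{bghk}. \citet{bonamy} store a topological ordering of each bag to solve directed feedback vertex set in time $2^{O(t\log t)}n^{O(1)}$, and this idea is the source of our better running time. \citet{djoo} give a related dynamic program for a class of infinite-domain constraint problems that includes ordering constraints. We process the orderings by \emph{variable elimination}, also called adaptive consistency or bucket elimination \citep{dp,dechter}, so that two partial solutions never have to be merged.

\section{Preliminaries}

Let $G=(V,E)$ be a simple graph with $n\ge1$ vertices, and write $[k]=\{1,\dots,k\}$. For a set $X$, we abbreviate $X\setminus\{v\}$ to $X-v$.

An \emph{instance} $(G,\succ)$ gives each vertex $v$ a strict ranking $\succ_v$ of the colors $1,2,\dots$. A \emph{$k$-coloring} is a map $\phi\colon V\to[k]$ under which adjacent vertices differ. A vertex $u$ \emph{envies} a neighbor $v$ if $\phi(v)\succ_u\phi(u)$. The coloring is \emph{stable} if these arcs $(u,v)$ form an acyclic digraph; in particular, no two vertices envy each other. We write $\chiStable(G,\succ)$ for the least $k$ that admits a stable $k$-coloring, and we call a stable coloring with this $k$ \emph{minimum}. The \emph{stable chromatic number} $\chiStable(G)$ is the largest value of $\chiStable(G,\succ)$ over all profiles $\succ$. Algorithms receive the rankings restricted to $[n]$.

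A \emph{tree decomposition} of $G$ is a tree whose nodes $x$ carry \emph{bags} $B_x\subseteq V$, such that each edge of $G$ lies within a bag and the nodes holding any one vertex form a nonempty subtree. The \emph{width} is the largest bag size minus one, and the \emph{treewidth} of $G$ is the least possible width. As usual, a decomposition supplied as input has size polynomial in $n$.

A \emph{lineup} of a set $X\subseteq V$ is a sequence that lists each vertex $v\in X$ once, together with a color $\phi(v)$. For a lineup $\sigma$ of $X$ and $Y\subseteq X$, the \emph{restriction} $\sigma|_Y$ is the subsequence formed by the vertices of $Y$, with their colors. A lineup is \emph{stable} if
\begin{equation}\label{eq:stable}
  \phi(u)\succ_u\phi(v)\qquad\text{whenever $uv\in E$ and $u$ precedes $v$.}
\end{equation}

\begin{lemma}\label{lem:lineup}
A map $\phi\colon V\to[k]$ is a stable $k$-coloring if and only if some ordering of $V$ turns it into a stable lineup.
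\end{lemma}

\begin{proof}
Since the rankings are strict, \eqref{eq:stable} says exactly that neighbors have different colors and that every envy arc points backward. An ordering with all arcs pointing backward exists if and only if the digraph is acyclic.
\end{proof}

For instance, let the vertices take turns, each taking its favorite unused color from $[n]$. Every vertex prefers its color to all those taken later, so $\chiStable(G)\le n$.

\section{Bounding the Stable Chromatic Number}\label{sec:bounds}

In this section, we save colors by letting a separator choose first. The components that remain can then all draw on the same leftover colors. We include the proof of the standard separator lemma for completeness.

\begin{lemma}[\citealp{rs}]\label{lem:bag}
Every tree decomposition of a graph $H$ with $m\ge1$ vertices has a bag $S$ such that no component of $H-S$ has more than $m/2$ vertices.
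\end{lemma}

\begin{proof}
Root the tree, let $U_x$ be the union of the bags at or below $x$, and take a deepest node $x$ with $|U_x|>m/2$. The nodes whose bags meet a given component of $H-B_x$ form a subtree avoiding $x$. The component therefore lies within $U_y$ for a child $y$ of $x$, or is disjoint from $U_x$. In both cases it has at most $m/2$ vertices.
\end{proof}

\begin{theorem}\label{thm:bound}
If $G$ has a tree decomposition of width $t$, then
\[
  \chiStable(G)\le(t+1)\left(\left\lceil\log_2\frac{n}{t+1}\right\rceil+1\right).
\]
From the decomposition and a profile, a stable coloring within this bound can be computed in polynomial time.
\end{theorem}

\begin{proof}
Fix a profile and let $b=t+1$. We show by induction on $\ell\ge0$ that if $H$ is an induced subgraph with at most $2^\ell b$ vertices and $P$ is any finite set of at least $(\ell+1)b$ colors, then $V(H)$ has a stable lineup with colors from $P$.

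If $\ell=0$, let $S=V(H)$. Otherwise, restrict the bags to $V(H)$ and take $S$ from Lemma~\ref{lem:bag}. In both cases $|S|\le b$. Start the lineup with the vertices of $S$, each in turn taking its favorite unused color from $P$. At least $\ell b$ colors are left. By induction, each component of $H-S$ has a stable lineup with colors from this leftover set. Append these lineups one after another. A vertex of $S$ prefers its color to every later color, and an edge that avoids $S$ lies within one component. Hence \eqref{eq:stable} holds.

Now take $H=G$, $\ell=\lceil\log_2(n/b)\rceil\ge0$, and $P=[(\ell+1)b]$, and apply Lemma~\ref{lem:lineup}. (If $|P|>n$, output the stable $n$-coloring described above instead.) The recursion has at most $\ell+1$ levels, the subgraphs on one level are disjoint, and $S$ can be found by trying every bag. The time is therefore polynomial.
\end{proof}

\begin{remark}
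We do not need the reachability bound of \citet[Theorem~3.1]{koy}, but their greedy rule for it is also quick to check against \eqref{eq:stable}. Suppose that in an acyclic orientation each vertex $v$ reaches a set $S_v$ of fewer than $r$ other vertices. Line up the vertices with all arcs pointing backward, and let each $v$ take its favorite color in $A_v=[r]\setminus\phi(S_v)$. An arc $v\to u$ gives $A_v\subseteq A_u\setminus\{\phi(u)\}$, so $\phi(u)\succ_u\phi(v)$. Thus $\chiStable(G)\le r$.
\end{remark}

\section{Algorithms}\label{sec:algorithms}

In this section, we compute a minimum stable coloring. We first describe the elimination rule for a fixed number $k$ of colors, and then apply it along a tree decomposition. All lineups use colors from $[k]$.

\subsection{Eliminating a Vertex}

A \emph{constraint} is a pair $(X,R)$, where $X$ is a set of vertices, called the \emph{scope}, and $R$ is a set of lineups of $X$. A lineup $\sigma$ of a superset of $X$ \emph{satisfies} it if $\sigma|_X\in R$. A \emph{system on $W$} is a set of constraints with scopes inside $W$, and a \emph{solution} is a lineup of $W$ that satisfies all of them.

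\begin{lemma}\label{lem:eliminate}
Let $\mathcal C$ be a system on $W$, and let $v\in B\subseteq W$, where every scope containing $v$ lies within $B$. Let $Q$ be the set of lineups of $B$ that satisfy all constraints whose scope contains $v$. Form a system $\mathcal C'$ on $W-v$ by replacing those constraints with the single constraint
\[
  \bigl(B-v,\ \{\tau|_{B-v}:\tau\in Q\}\bigr).
\]
Then $\mathcal C$ has a solution if and only if $\mathcal C'$ has one.
\end{lemma}

\begin{proof}
If $\sigma$ solves $\mathcal C$, then $\sigma|_B\in Q$, so $\sigma|_{W-v}$ solves $\mathcal C'$.

Conversely, let $\sigma'$ solve $\mathcal C'$, and choose $\tau\in Q$ with $\tau|_{B-v}=\sigma'|_{B-v}$. Give $v$ its color in $\tau$, and insert it into $\sigma'$ right after the vertex that immediately precedes it in $\tau$, or at the front if there is none. The resulting lineup $\sigma$ has $\sigma|_B=\tau$, so it satisfies the constraints involving $v$. It also has $\sigma|_{W-v}=\sigma'$, so it satisfies the others.
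\end{proof}

For example, write colors as superscripts and let $B=\{a,v,c\}$. From $\sigma'=a^1x^3c^2y^1$ and $\tau=a^1v^3c^2$, the insertion produces $\sigma=a^1v^3x^3c^2y^1$.

\subsection{Minimum Stable Coloring Parameterized by Treewidth}

\begin{proposition}\label{prop:fixed-k}
Given an instance, an integer $k\le n$, and a tree decomposition whose bags have at most $b$ vertices, we can find a stable $k$-coloring, or report that none exists, in time $b!\,k^b\,n^{O(1)}$.
\end{proposition}

\begin{proof}
For each edge $uv$, create the constraint that allows exactly the stable lineups of $\{u,v\}$. The solutions of this system are the stable lineups of $V$, so by Lemma~\ref{lem:lineup} it suffices to solve it. Every scope lies within a bag, and we preserve this property while eliminating the vertices one by one.

In each round, first delete leaves of the tree whose bags are contained in the adjacent bag, until there are none. Now the tree is a single node, or a leaf bag has a vertex missing from the adjacent bag. In either case some remaining vertex $v$ occurs in only one bag $B$. Every scope containing $v$ must then lie within $B$. Apply Lemma~\ref{lem:eliminate} and delete $v$ from $B$. The new scope is the shrunken bag, and the surviving scopes avoid $v$, so every scope still lies within a bag.

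After $n$ rounds no vertex remains, and we test whether the empty lineup is a solution. If it is not, there is no stable $k$-coloring. If it is, we insert the vertices back in reverse order, as in the proof of Lemma~\ref{lem:eliminate}.

A round tests at most $b!\,k^b$ lineups against at most $|E|+n$ constraints. With each constraint stored in a trie, a test takes polynomial time. Each insertion requires one scan of the set $Q$ saved from its round. This gives the stated time.
\end{proof}

\begin{theorem}\label{thm:main}
For an instance with $n$ vertices and treewidth $t$, a minimum stable coloring can be computed in time $2^{O(t\log(t+2))}n^{O(1)}$. In particular, deciding whether a stable $k$-coloring exists, with $k$ part of the input, is fixed-parameter tractable in $t$.
\end{theorem}

\begin{proof}
The algorithm of \citet{korhonen} finds, in time $2^{O(t)}n$, a tree decomposition whose bags have at most $b=2t+2$ vertices. Apply Proposition~\ref{prop:fixed-k} for $k=1,2,\dots$ until it returns a coloring. Every $k$ that we try is at most $\chiStable(G)$. Hence $k\le n$, and $k\le b(\log_2n+2)$ by Theorem~\ref{thm:bound}. Raising the inequality $k/b^2\le2^{k/b^2}$ to the power $b$ gives
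\[
  k^b\le b^{2b}\,2^{k/b}\le4b^{2b}n.
\]
Each of the at most $n$ calls therefore takes time $b^{3b}n^{O(1)}$, as required. For the decision problem, stop the search once it passes the prescribed number of colors.
\end{proof}

\section{Conclusion}

Once a coloring is written together with an ordering, stability is a condition on single edges. The color bound then follows by concatenating lineups, and the algorithm by inserting one vertex at a time.

The exponent $t\log t$ is unlikely to improve. When all vertices share one ranking, every proper coloring is stable, so the problem includes computing the chromatic number \citep[proof of Theorem~4.1]{koy}. A recent preprint of \citet[Table~1]{molter} derives from earlier reductions that, unless $\mathrm{FPT}=\mathrm{W}[1]$, no deterministic algorithm does this in time $2^{h(t)}n^{O(1)}$ with $h(t)/(t\log t)$ tending to zero at a computable rate. Our argument does not address the stable chromatic number of planar graphs, which \citeauthor{koy} leave open.

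\begin{thebibliography}{99}

\bibitem[Abdulkadiro\u{g}lu and S\"onmez(1998)]{as}
A.~Abdulkadiro\u{g}lu and T.~S\"onmez.
Random serial dictatorship and the core from random endowments in house allocation problems.
\emph{Econometrica}, 66(3):689--701, 1998.

\bibitem[Bodlaender et~al.(1995)]{bghk}
H.~L. Bodlaender, J.~R. Gilbert, H.~Hafsteinsson, and T.~Kloks.
Approximating treewidth, pathwidth, frontsize, and shortest elimination tree.
\emph{Journal of Algorithms}, 18(2):238--255, 1995.

\bibitem[Bonamy et~al.(2018)]{bonamy}
M.~Bonamy, {\L}.~Kowalik, J.~Nederlof, Mi.~Pilipczuk, A.~Soca{\l}a, and M.~Wrochna.
On directed feedback vertex set parameterized by treewidth.
In \emph{Proceedings of WG}, 2018. arXiv:1707.01470.

\bibitem[Dabrowski et~al.(2021)]{djoo}
K.~K. Dabrowski, P.~Jonsson, S.~Ordyniak, and G.~Osipov.
Solving infinite-domain CSPs using the patchwork property.
In \emph{Proceedings of AAAI}, 2021. Full version: arXiv:2107.01428.

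\bibitem[Dechter(1999)]{dechter}
R.~Dechter.
Bucket elimination: A unifying framework for reasoning.
\emph{Artificial Intelligence}, 113:41--85, 1999.

\bibitem[Dechter and Pearl(1987)]{dp}
R.~Dechter and J.~Pearl.
Network-based heuristics for constraint-satisfaction problems.
\emph{Artificial Intelligence}, 34(1):1--38, 1987.

\bibitem[Koana et~al.(2026)]{koy}
T.~Koana, Y.~Oh, and H.~Yoneda.
Graph coloring with color preferences.
arXiv:2609.00569, 2026.

\bibitem[Korhonen(2021)]{korhonen}
T.~Korhonen.
A single-exponential time 2-approximation algorithm for treewidth.
In \emph{Proceedings of FOCS}, 2021.

\bibitem[Molter(2026)]{molter}
H.~Molter.
Running-time lower bounds under $\mathrm{FPT}\ne\mathrm{W}[1]$.
arXiv:2611.26080, 2026.

\bibitem[Robertson and Seymour(1986)]{rs}
N.~Robertson and P.~D. Seymour.
Graph minors. II. Algorithmic aspects of tree-width.
\emph{Journal of Algorithms}, 7(3):309--322, 1986.

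\end{thebibliography}

\end{document}
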